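\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obv}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Necessary and sufficient conditions for the Symmetric Nonnegative Inverse Eigenvalue Problem in order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellard and \v{S}migoc proved that the principal sufficient conditions for the Symmetric Nonnegative Inverse Eigenvalue Problem (SNIEP) describe a single family: the lists that can be built from zeros by three simple rules. From order five onwards, this family misses some spectra of nonnegative symmetric matrices.

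We show that in order five the rules become complete once one more kind of starting list is allowed, namely the spectra of weighted five-cycles without adjacent loops. This leads to necessary and sufficient conditions for the SNIEP in order five. In the region that has remained open, a list is realisable if and only if it satisfies one of two cubic inequalities or arises, by scaling and raising the Perron eigenvalue, from an explicit three-parameter family. The last alternative cannot be omitted.

\medskip\noindent\emph{Keywords:} Nonnegative matrices, Symmetric Nonnegative Inverse Eigenvalue Problem, Soules set, C-realisability. \emph{MSC:} 15A18, 15A29.
\end{abstract}

\section{Introduction}

This paper determines the possible spectra of nonnegative symmetric matrices of order five.

A list $\sigma=(\lambda_1,\ldots,\lambda_n)$ of real numbers is \emph{symmetrically realisable} when some entrywise nonnegative symmetric matrix has spectrum $\sigma$. Such a matrix is said to realise $\sigma$. The \emph{Symmetric Nonnegative Inverse Eigenvalue Problem} (SNIEP) asks for a description of the set $\cR_n$ of these lists. The answer is classical for $n\le4$, and the case $n=5$ has been open \cite{JKS,Smigoc}.

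The main theorem of Ellard and \v{S}migoc \cite{ES} states that the method of Soules \cite{Soules,ENN}, the C-realisability of Borobia, Moro and Soto \cite{BMS}, the criteria of Soto \cite{Soto} and their own recursive construction all produce the same subset $\cH_n$ of $\cR_n$. The set $\cH_n$ has since been described more explicitly \cite{MM,BC}, and \v{S}migoc \cite{Smigoc} has recently proved that the rules defining C-realisability preserve the whole of $\cR_n$. These results do not tell us which lists lie in $\cR_n\setminus\cH_n$.

We answer this question for $n=5$, the first order in which it arises. We enlarge $\cH_n$ to a set $\cP_n\subseteq\cR_n$ by admitting the spectra of certain weighted five-cycles as starting lists. The enlargement is strict for every $n\ge5$, and we prove that $\cP_5=\cR_5$. We also describe $\cR_5\setminus\cH_5$ by three conditions. Two are cubic inequalities whose sufficiency goes back to Spector \cite{Spector14}. The third is given in parametric form. The main point is that together they are necessary.

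Section \ref{sec:prelim} contains the background and the constructions. In Section \ref{sec:minimal} we study lists whose Perron eigenvalue cannot be lowered. The equivalence is stated and proved in Section \ref{sec:main}, and Section \ref{sec:lit} relates it to earlier work on order five.

\section{Preliminaries and notation}\label{sec:prelim}

For a list $\sigma$ of length five we assume, unless we say otherwise, that $\lambda_1\ge\cdots\ge\lambda_5$. We write $e_k$ for its $k$th elementary symmetric function and $t:=e_1$ for its trace. Every $\sigma\in\cR_5$ satisfies $\lambda_1\ge|\lambda_5|$ and $t\ge0$. The following further condition is due to McDonald and Neumann, and to Loewy and McDonald.

\begin{thm}[\cite{MN,LM}]\label{thm:MN}
If $\sigma\in\cR_5$, then $\lambda_2+\lambda_5\le t$.
\end{thm}

The difficult part of the problem concerns the region
\[
\Omega:=\{\sigma:\ \lambda_1\ge|\lambda_5|,\ \ \lambda_3>t\ge0\}.
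\]
Since $\lambda_2+\lambda_4=(t-\lambda_3)-(\lambda_1+\lambda_5)$, we have:

\begin{obv}\label{obv:gap}
If $\sigma\in\Omega$, then $\lambda_2+\lambda_4<0$. Hence none of $\lambda_2,\ldots,\lambda_5$, and no sum of two of them, lies in $[0,t]$.
\end{obv}

Rows and columns of $5\times5$ matrices are indexed by $0,1,2,3,4$, read modulo $5$. The diagonal entries of $A$ are $a_i$, and $A[C]$ is the principal submatrix on $C$. The graph of $A$ joins $i\ne j$ when $A_{ij}\ne0$. We write $[K,A]:=KA-AK$.

\subsection{C-realisability and the set $\cH_n$}

Consider the following rules, in which $\rho$ is the largest entry of a list and $\epsilon\ge0$:
\begin{enumerate}[(R1)]
\item form the union of two lists;
\item replace $\rho$ by $\rho+\epsilon$;
\item replace $\rho$ and another entry $\lambda$ by $\rho+\epsilon$ and $\lambda\pm\epsilon$.
\end{enumerate}
A list is \emph{C-realisable} \cite{BMS} if these rules produce it from copies of the list $(0)$. Let $\cH_n$ be the set of C-realisable lists of length $n$.

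\begin{thm}[{\cite[Theorems 4.1 and 3.10]{ES}}]\label{thm:ES}
The set $\cH_n$ coincides with the Soules set (closed under unions) and with the set of lists that satisfy one of Soto's criteria. In particular, $\cH_n\subseteq\cR_n$. Moreover, if $(\sigma,0)\in\cH_{n+1}$, then $\sigma\in\cH_n$.
\end{thm}

Rule (R1) clearly preserves symmetric realisability, and so does (R2) \cite{Fiedler}. The corresponding statement for (R3) was a conjecture of Guo.

\begin{thm}[\cite{Smigoc}]\label{thm:Guo}
If $(\lambda_1,\ldots,\lambda_n)\in\cR_n$ has Perron eigenvalue $\lambda_1$ and $d_1\ge|d_2|+\cdots+|d_n|$, then $(\lambda_1+d_1,\ldots,\lambda_n+d_n)\in\cR_n$.
\end{thm}

\subsection{Pentagons}

\begin{defin}
A \emph{pentagon} is a nonnegative symmetric $5\times5$ matrix $A$ with $w_i:=A_{i,i+1}>0$ and $A_{i-1,i+1}=0$ for all $i$. We put $x_i:=w_i^2$ and $P:=w_0w_1w_2w_3w_4$. There is a \emph{loop} at $i$ if $a_i>0$, and $A$ is \emph{reduced} if no two loops are adjacent.

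We write $\cP_n$ for the set of lists of length $n$ that (R1)--(R3) produce from copies of $(0)$ and spectra of reduced pentagons.
\end{defin}

A reduced pentagon can be labelled so that its diagonal is $(0,a,0,0,b)$. With $U:=x_0+x_1$ and $V:=x_3+x_4$, its spectrum is then given by
\begin{equation}\label{eq:coeff}
\begin{gathered}
e_1=a+b,\qquad e_2=ab-x_2-U-V,\qquad e_3=-(a+b)x_2-bU-aV,\\
e_4=(x_0+x_4-ab)x_2+UV-x_0x_4,\qquad e_5=(bx_0+ax_4)x_2+2P.
\end{gathered}
\end{equation}
One family of reduced pentagons will have a special role.

\begin{defin}\label{def:M}
Let $0<q<p<1$ and $k\ge0$, and let $\xi$ be the larger root of
\begin{equation}\label{eq:xi}
(\xi-kp)(\xi-kq)=\xi(1+kp)(1+kq).
\end{equation}
This is the only root greater than $kp$. Then $M(p,q,k)$ is the pentagon with diagonal $(0,a,0,0,b)$, where
\begin{gather*}
a=\frac{p(1+kq)}{\sqrt{(1-p)(1-q)}},\qquad b=\frac{q(1+kp)}{\sqrt{(1-p)(1-q)}},\\
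(x_0,x_1,x_2,x_3,x_4)=\left(\xi-kp,\ \frac{1+kp}{1-q},\ \xi,\ \frac{1+kq}{1-p},\ \xi-kq\right).
\end{gather*}
\end{defin}

\begin{ex}\label{ex:run}
Take $a=5$, $b=2$ and $(x_0,\ldots,x_4)=(378,378,490,378,420)$, so that $P=378\cdot8820$. By (\ref{eq:coeff}), $e_2=-2034$, $e_3=-8932$, $e_4=830648$ and $e_5=8067360$. The characteristic polynomial is $(z-14)^2(z+30)(z^2-9z-1372)$. Hence
\[
\sigma^*:=\left(\tfrac12(9+\sqrt{5569}),\ 14,\ 14,\ -30,\ \tfrac12(9-\sqrt{5569})\right)
\]
has trace $7$ and belongs to $\cP_5\cap\Omega$.
\end{ex}

\subsection{A constructive lemma}

Let $S=(s_{ij})_{i,j=0}^2$ and $T=(\tau_{ij})_{i,j=1}^2$ be symmetric. Let $A$ be the matrix that acts as $S\oplus T$ in the orthonormal basis
\[
\mathbf e_0,\quad \frac{\mathbf e_1+\mathbf e_4}{\sqrt2},\quad \frac{\mathbf e_2+\mathbf e_3}{\sqrt2},\quad \frac{\mathbf e_1-\mathbf e_4}{\sqrt2},\quad \frac{\mathbf e_2-\mathbf e_3}{\sqrt2}.
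\]
Its entries are $s_{00}$, $s_{0j}/\sqrt2$ and $(s_{ij}\pm\tau_{ij})/2$. So $A$ is nonnegative if $S$ is nonnegative and $|\tau_{ij}|\le s_{ij}$. The pentagons invariant under the reflection $i\mapsto-i$ correspond to
\begin{equation}\label{eq:ST}
S=\begin{bmatrix}a_0&\sqrt2w_0&0\\ \sqrt2w_0&a_1&w_1\\0&w_1&a_2+w_2\end{bmatrix},\qquad
T=\begin{bmatrix}a_1&w_1\\w_1&a_2-w_2\end{bmatrix}.
\end{equation}
The Perron eigenvalue of such a pentagon is simple and belongs to $S$.

Put $\omega:=-\lambda_2-\lambda_5$ and $v:=t/2-\lambda_3-\lambda_5$. Both are positive on $\Omega$. Define
\[
F_1:=e_3+t(\lambda_2^2+\lambda_5^2),\qquad F_2:=e_3-\frac t2e_2+\frac t2v^2+\frac{t^3}8 .
\]
Expanding $e_2$ and $e_3$ with respect to the pairs $(\lambda_2,\lambda_5)$ and $(\lambda_3,\lambda_5)$ gives
\begin{align}
F_1&=(\lambda_1-\omega)(\omega-\lambda_3)(\omega-\lambda_4)-(\omega-t)\lambda_2|\lambda_5|,\label{eq:F1}\\
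F_2&=(\lambda_1-v)(v-\lambda_2)(v-\lambda_4)-v(\lambda_3-t/2)(t/2-\lambda_5)\label{eq:F2}
\end{align}
for $\sigma\in\Omega$. Part (a) of the next lemma is essentially due to Spector \cite{Spector14}.

\begin{lem}\label{lem:AB}
Let $\sigma\in\Omega$.
\begin{enumerate}[\upshape(a)]
\item If $F_1\ge0$ or $F_2\ge0$, then $\sigma\in\cR_5$.
\item Each of the inequalities $F_1\ge0$ and $F_2\ge0$ persists when $\lambda_1$ is increased.
\item If $F_1\ge0$, then $\sigma\in\cP_5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ be a monic cubic whose roots sum to $d_0+d_1+d_2$, where $d_0\ne d_2$. The symmetric tridiagonal matrix with diagonal $(d_0,d_1,d_2)$ and off-diagonal entries $r_1,r_2$ has characteristic polynomial $\varphi$ exactly when
\begin{equation}\label{eq:jac}
r_1^2=\frac{\varphi(d_0)}{d_2-d_0},\qquad r_2^2=-\frac{\varphi(d_2)}{d_2-d_0}.
\end{equation}

Suppose $F_1\ge0$. We have $\lambda_1-\omega\ge\lambda_2$ and $\omega-\lambda_4>|\lambda_5|$. If $\omega\le\lambda_3$, then (\ref{eq:F1}) would give $F_1\le-\lambda_2|\lambda_5|(\lambda_3-t)<0$. Thus $\lambda_1>\omega>\lambda_3>t$. Apply (\ref{eq:jac}) with diagonal $(t,0,\omega)$ and roots $\lambda_1,\lambda_3,\lambda_4$. We obtain a nonnegative matrix $S$ with $r_1>0$ and $r_2^2\ge\lambda_2|\lambda_5|$. The matrix $T$ with diagonal $(0,-\omega)$ and $\tau_{12}^2=\lambda_2|\lambda_5|$ has eigenvalues $\lambda_2,\lambda_5$, so $\sigma\in\cR_5$. Increasing $\lambda_1$, and with it $t$, increases the right side of (\ref{eq:F1}).

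For (c), replace $\lambda_1,\lambda_3$ by $\lambda_1-\epsilon,\lambda_3+\epsilon$ in (\ref{eq:F1}). The expression vanishes for some $\epsilon\ge0$ with $\lambda_1-\epsilon>\omega>\lambda_3+\epsilon$. For this $\epsilon$, the matrices $S$ and $T$ have the form (\ref{eq:ST}) with $a_1=a_2=0$. They give a reduced pentagon with Perron eigenvalue $\lambda_1-\epsilon$, and (R3) recovers $\sigma$ from its spectrum.

Suppose now that $F_2\ge0$. Since $\lambda_1-v=t/2-\lambda_2-\lambda_4>0$, (\ref{eq:F2}) forces $v>\lambda_2$. Apply (\ref{eq:jac}) with diagonal $(0,t/2,v)$ and roots $\lambda_1,\lambda_2,\lambda_4$. We obtain a nonnegative $S$ with $r_2^2\ge(\lambda_3-t/2)(t/2-\lambda_5)$. The matrix $T$ with diagonal $(t/2,-v)$ and $\tau_{12}^2=(\lambda_3-t/2)(t/2-\lambda_5)$ has eigenvalues $\lambda_3,\lambda_5$, so $\sigma\in\cR_5$. When $\lambda_1$ increases, so do $t$, $v$ and $\lambda_1-v$. The positive quantity $(v-\lambda_2)(v-\lambda_4)/v$ increases because $\lambda_2\lambda_4<0$, while $(\lambda_3-t/2)(t/2-\lambda_5)$ decreases because $\lambda_3+\lambda_5<0$. Hence $F_2/v$ increases.
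\end{proof}

\section{A variational approach to the SNIEP}\label{sec:minimal}

We begin with some consequences of the inequality $\lambda_3>t$.

\begin{lem}\label{lem:inertia}
Let $A$ realise $\sigma\in\Omega$.
\begin{enumerate}[\upshape(a)]
\item If each $a_i$ is replaced by a number $d_i\ge a_i-t$, the resulting matrix has at least three positive eigenvalues.
\item If $i,j,k$ are distinct and $A_{ik}=A_{jk}=0$, then $A_{ij}^2>(t-a_i)(t-a_j)$. In particular, any three vertices span an edge.
\item Every vertex has degree at least two. In particular, $A$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $A-tI$ has three positive eigenvalues, which gives (a). By interlacing, each of its $3\times3$ principal submatrices has a positive eigenvalue. Its diagonal is nonpositive, so (b) follows.

For (c), let $A^\circ$ be $A$ with its diagonal set to zero. By (a), it has three positive eigenvalues. If a vertex is isolated, deleting it leaves a $4\times4$ matrix with three positive eigenvalues. If $i$ has a single neighbour $j$, then $A^\circ[\{i,j\}]$ has one positive eigenvalue, and its Schur complement is the principal submatrix of $A^\circ$ on the other three vertices. That submatrix therefore has two positive eigenvalues. However, a nonnegative matrix of order $m\ge3$ and trace zero cannot have $m-1$ positive eigenvalues, since the last eigenvalue would exceed the Perron eigenvalue in modulus.
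\end{proof}

\begin{defin}
A list $\sigma\in\cR_5$ is \emph{minimal} if $(\rho,\lambda_2,\ldots,\lambda_5)\notin\cR_5$ whenever $\lambda_2\le\rho<\lambda_1$. A \emph{certificate} for $A$ is a nonzero nonnegative symmetric matrix $Y$ such that $AY=YA$ and $A_{ij}Y_{ij}=0$ for all $i,j$.
\end{defin}

\emph{For the rest of this section, $\sigma$ is minimal and $\lambda_3>t>0$.}

Certificates were introduced by Laffey \cite{Laffey}. We need a second-order form of his argument. The separation step in its proof also appears in \cite{Smigoc}.

\begin{lem}\label{lem:second}
Let $A$ realise $\sigma$, and let $K$ be a skew-symmetric matrix such that $[K,A]$ vanishes wherever $A$ does. Then $A$ has a certificate $Y$ with $\tr([K,A][K,Y])\ge0$. In particular, taking $K=0$, a certificate exists.
\end{lem}

\begin{proof}
No positive matrix realises $\sigma$, since we could subtract from it a small multiple of $uu^T$, where $u$ is its Perron vector. Let $Z$ be the set of zero positions of $A$, and put $N:=\frac12[K,[K,A]]$. For skew-symmetric $L$,
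\[
e^{\epsilon K+\epsilon^2L}Ae^{-\epsilon K-\epsilon^2L}=A+\epsilon[K,A]+\epsilon^2(N+[L,A])+O(\epsilon^3).
\]
Hence there is no $L$ for which $N+[L,A]$ is positive on all of $Z$. Separating this affine space from the open positive orthant, we find a nonzero symmetric $Y\ge0$, supported on $Z$, with $\tr(Y[L,A])=0$ for all $L$ and $\tr(YN)\le0$. The first condition says that $AY=YA$. For the second, note that $2\tr(YN)=-\tr([K,A][K,Y])$.
\end{proof}

\begin{lem}\label{lem:connected}
Let $A$ realise $\sigma$. The graph of any certificate $Y$ is a path or a cycle on all five vertices.
\end{lem}

\begin{proof}
By Lemma \ref{lem:inertia}, the graph of $Y$ has no triangle and no vertex of degree greater than two. It is therefore enough to show that it is connected. Suppose that it is not.

Let $u>0$ be the Perron vector of $A$. Since $\lambda_1$ is simple, $Yu=yu$ for some $y>0$. Thus for every component $C$, the block $Y[C]$ has Perron eigenvalue $y$ and Perron vector $u_C$, the restriction of $u$ to $C$. Also, $Y[C]$ commutes with $A[C]$. An isolated vertex $i$ has $Y_{ii}=y$, and hence $a_i=0$. As $t>0$, not all vertices are isolated.

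\underline{\emph{Case 1:}} Every component has at most three vertices. Let $\theta<y$ be the least eigenvalue of $Y$. If $\theta$ is an eigenvalue of $Y[C]$, then $C$ is a path on two or three vertices. So $\theta$ is simple in $Y[C]$, and its eigenvector $\phi_C$ has no zero entry on $C$. By simplicity, $\phi_C$ is an eigenvector of $A[C]$. Some $j\in C$ is joined in the graph of $Y$ to all other vertices of $C$. Row $j$ of $A[C]$ then vanishes off the diagonal, so the eigenvalue of $A[C]$ on $\phi_C$ is $a_j$.

The $\theta$-eigenspace of $Y$ is spanned by one or two vectors $\phi_C$. It is $A$-invariant and orthogonal to $u$, and the trace of $A$ on it is a sum of one or two diagonal entries. This trace lies in $[0,t]$, contrary to Observation \ref{obv:gap}.

\underline{\emph{Case 2:}} There are a component $C$ of size four and an isolated vertex $i$. The $y$-eigenspace of $Y$ is spanned by $u_C$ and $\mathbf e_i$, and is $A$-invariant. Since $a_i=0$ and $A$ is irreducible, $A$ acts on it with eigenvalues $\lambda_1$ and a negative number. Its orthogonal complement consists of the vectors supported on $C$ and orthogonal to $u_C$. Hence the spectrum of $A[C]$ consists of $\lambda_2$, $\lambda_3$, one of $\lambda_4,\lambda_5$, and a Perron eigenvalue with eigenvector $u_C$. The last two have nonnegative sum, so $t=\tr A[C]\ge\lambda_2+\lambda_3>t$, which is impossible.
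\end{proof}

Next we exclude the path. This also shows that the graph of $A$ is a five-cycle without a chord.

\begin{lem}\label{lem:pentagon}
Every matrix $A$ realising $\sigma$ is, after relabelling, a pentagon. Every certificate $Y$ for it satisfies $Y_{i-1,i+1}>0$ for all $i$.
\end{lem}

\begin{proof}
Label the vertices so that the graph of $Y$ contains the path $1,3,0,2,4$. Write $y_i:=Y_{ii}$ and $f_i:=Y_{i-1,i+1}$. Then $Y_{i,i+1}=0$ for all $i$, $f_1,\ldots,f_4>0$ and $f_0\ge0$. The only off-diagonal entries of $A$ that can be nonzero are $w_i:=A_{i,i+1}$ and $c:=A_{14}$, and $cf_0=0$. By Lemma \ref{lem:inertia}(b) and (c), all $w_i$ are positive. We again write $x_i:=w_i^2$.

Comparing $AY$ and $YA$ in positions $(0,1)$, $(1,2)$, $(2,3)$, $(0,2)$ and $(1,3)$ gives
\begin{align}
w_0(y_1-y_0)&=w_1f_1-w_4f_0,\label{c1}\\
w_1(y_2-y_1)&=w_2f_2-w_0f_1-cf_3,\label{c2}\\
w_2(y_3-y_2)&=w_3f_3-w_1f_2,\label{c3}\\
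(a_0-a_2)f_1&=w_2f_4-w_4f_3,\label{c4}\\
(a_1-a_3)f_2&=w_3f_0-w_0f_4.\label{c5}
\end{align}
Their mirror images under $i\mapsto-i$ also hold. This reflection exchanges $w_0$ with $w_4$ and $w_1$ with $w_3$. It suffices to derive a contradiction from $f_0=0$.

Assume $f_0=0$. By (\ref{c1}), $y_1>0$, so $a_1=0$. By (\ref{c5}), $a_3>0$, so $y_3=0$. Symmetrically, $a_4=0$, $a_2>0$ and $y_2=0$. By (\ref{c3}) we may scale $Y$ so that $f_2=w_3$ and $f_3=w_1$. Then (\ref{c5}) and its mirror image give $f_4=a_3w_3/w_0$ and $f_1=a_2w_1/w_4$. Put
\[
B:=\frac{w_0w_1w_2}{w_3w_4},\qquad B':=\frac{w_2w_3w_4}{w_0w_1},\qquad m:=\sqrt{a_2a_3},
\]
so that $BB'=x_2$. Equation (\ref{c4}) and its mirror image become
\begin{equation}\label{eq:x04}
x_4=a_2(a_2-a_0)+a_3B',\qquad x_0=a_3(a_3-a_0)+a_2B.
\end{equation}
Lemma \ref{lem:inertia}(b) with $k=2$ gives $x_4>t(t-a_0)\ge a_2(a_2+a_3)$. Hence $B'>a_2$. Likewise $B>a_3$, and so $w_2>m$.

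By (\ref{c2}), $y_1=c-(w_0/w_4)(B'-a_2)<c$. By (\ref{c1}), $y_0\ge0$ and (\ref{eq:x04}),
\[
c>y_1\ge\frac{a_2x_1}{w_0w_4}=\frac{w_1w_3\,a_2B}{w_2x_0}\ge\frac{w_1w_3}{w_2+m_1},\qquad\text{where } m_1:=\frac{w_2a_3^2}{a_2B}.
\]
Symmetrically, $c>w_1w_3/(w_2+m_2)$, where $m_2:=w_2a_2^2/(a_3B')$. Since $m_1m_2=m^2$,
\begin{equation}\label{eq:cbig}
c>\frac{w_1w_3}{w_2+m}.
\end{equation}

Now replace the diagonal of $A$ by $(0,0,-a_3,-a_2,0)$. By Lemma \ref{lem:inertia}(a), the new matrix has three positive eigenvalues. Its block on $\{2,3\}$ has determinant $m^2-x_2<0$, so the Schur complement $\Sigma$ of that block, indexed by $\{0,1,4\}$, has two positive eigenvalues. Let $z:=w_4\mathbf e_1-w_0\mathbf e_4$. Then $\mathbf e_0^T\Sigma\mathbf e_0=\mathbf e_0^T\Sigma z=0$. By the AM--GM inequality and (\ref{eq:cbig}),
\[
z^T\Sigma z=-2cw_0w_4-\frac{a_2x_1x_4+a_3x_0x_3-2w_0w_1w_2w_3w_4}{x_2-m^2}
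\le2w_0w_4\left(\frac{w_1w_3}{w_2+m}-c\right)<0 .
\]
Thus $\Sigma$ is negative semidefinite on a plane, and has at most one positive eigenvalue. This is the required contradiction.
\end{proof}

We now have $c=0$, so the commutation relations hold in every cyclic position:
\begin{align}
w_i(y_{i+1}-y_i)&=w_{i+1}f_{i+1}-w_{i-1}f_i,\tag{E$_i$}\\
(a_{i-1}-a_{i+1})f_i&=w_{i+1}f_{i-2}-w_{i-2}f_{i+2}.\tag{G$_i$}
\end{align}

\begin{thm}\label{thm:reduced}
The list $\sigma$ is realised by a reduced pentagon.
\end{thm}

\begin{proof}
Choose a realising pentagon $A$ with as few loops as possible, and let $Y$ be any certificate for $A$.

\underline{\emph{Step 1:}} We claim that, in any labelling around the cycle, $a_4>0$ and $a_0>0$ imply $a_1\ne a_3$. Indeed, $y_4=y_0=0$, so (E$_4$) and (G$_2$) give
\begin{equation}\label{eq:step1}
w_0f_0=w_3f_4,\qquad (a_1-a_3)w_3f_2=(x_3-x_0)f_0.
\end{equation}
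If $a_1=a_3$, then $w_0=w_3$. With the indices grouped as $(2)$, $(1,3)$, $(0,4)$,
\[
A=\begin{bmatrix}a_2&z^T&0\\z&a_1I&w_0I\\0&w_0I&D\end{bmatrix},\qquad
z=\begin{bmatrix}w_1\\w_2\end{bmatrix},\qquad D=\begin{bmatrix}a_0&w_4\\w_4&a_4\end{bmatrix}.
\]
Conjugation by $1\oplus R\oplus R$, where $R$ is a plane rotation, changes only $z$ and $D$. Increase the angle from zero until an entry of $Rz$ or $RDR^T$ first vanishes. The resulting matrix realises $\sigma$. By Lemma \ref{lem:inertia}(c), no edge of the cycle has disappeared. So a loop has disappeared, contrary to the choice of $A$.

\underline{\emph{Step 2:}} Suppose that $A$ has two adjacent loops. By Step 1, it has three consecutive loops. We may label the vertices so that there are loops at $4,0,1$ and $a_3$ is the least diagonal entry. Put $b_i:=a_i-a_3\ge0$. Step 1 gives $b_1>0$, and then (\ref{eq:step1}) gives $x_3>x_0$. Define
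\[
\beta:=\frac{b_1}{w_0},\qquad \alpha:=\frac{\beta w_2}{w_1},\qquad \gamma:=\frac{w_0-\beta b_0}{w_3}.
\]
All three numbers are positive, since $x_0>(t-a_0)(t-a_1)\ge b_1b_0$ by Lemma \ref{lem:inertia}(b). Let $K$ be the skew-symmetric matrix with
\[
K_{01}=\alpha,\qquad K_{30}=\beta,\qquad K_{04}=\gamma,\qquad K_{13}=1,
\]
and with zeros in all other positions apart from the transposes of these.

Direct multiplication shows that $[K,A]$ vanishes at $(0,2)$, $(0,3)$, $(1,3)$, $(2,4)$, $(2,2)$ and $(3,3)$. It also vanishes at $(1,4)$, because $\tr(Y[K,A])=0$, $y_4=y_0=y_1=0$ and $f_0>0$. So $[K,A]$ vanishes wherever $A$ does. In the remaining positions we find
\[
\begin{array}{c|c|c}
&[K,A]&[K,Y]\\\hline
(0,0)&2(\alpha w_0+\gamma w_4)&-2\beta f_4\\
(1,1)&-2\alpha w_0&2f_2\\
(4,4)&-2\gamma w_4&0\\
(0,1)&\alpha(b_1-b_0)&f_4+\gamma f_0-\beta f_2\\
(1,2)&w_2&-\alpha f_1\\
(2,3)&-w_1&\beta f_1\\
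(3,4)&\beta w_4&-f_0-\gamma f_4\\
(4,0)&\gamma(b_4-b_0)-\beta w_3&\alpha f_0
\end{array}
\]
Discarding some nonpositive terms, we obtain
\[
\frac{\tr([K,A][K,Y])}{2\alpha}\le-2b_1f_4-2w_0f_2+b_1(f_4+\gamma f_0)-b_0f_4+b_0\beta f_2-w_2f_1+b_4\gamma f_0.
\]
We have $b_0\beta\le w_0$, and $\gamma f_0\le f_4$ by (\ref{eq:step1}). Also, $w_0f_2+b_0f_4=w_2f_1$ by (G$_4$), and $w_1f_1=w_4f_0$ by (E$_0$). Therefore
\begin{equation}\label{eq:hess}
\frac{\tr([K,A][K,Y])}{2\alpha}\le b_4f_4-2w_2f_1=f_4\left(b_4-\frac{2P}{x_0x_1}\right).
\end{equation}

To find the sign of this expression, replace the diagonal of $A$ by $(a_0-t,0,0,0,0)$. The new matrix has three positive eigenvalues, by Lemma \ref{lem:inertia}(a). It also has two negative eigenvalues, since its submatrix on $\{1,2,3,4\}$ is a weighted path with zero diagonal. So its determinant $2P-(t-a_0)x_1x_3$ is positive. As $t-a_0\ge b_4$ and $x_3>x_0$, the right side of (\ref{eq:hess}) is negative.

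The matrix $K$ depends only on $A$, and the certificate $Y$ was arbitrary. This contradicts Lemma \ref{lem:second}.
\end{proof}

It remains to solve the commutation relations for a reduced pentagon.

\begin{thm}\label{thm:three}
Either $F_1\ge0$, or $F_2\ge0$, or $\sigma$ is the spectrum of a positive multiple of some $M(p,q,k)$.
\end{thm}

\begin{proof}
Let $A$ be a reduced pentagon realising $\sigma$, and let $Y$ be a certificate. In terms of $g_i:=f_i/(w_{i-1}w_i)>0$, the relations (E$_i$) and (G$_i$) read
\begin{align}
y_{i+1}-y_i&=x_{i+1}g_{i+1}-x_{i-1}g_i,\label{eq:Eg}\\
(a_{i-1}-a_{i+1})x_{i-1}x_ig_i&=P(g_{i-2}-g_{i+2}).\label{eq:Gg}
\end{align}
Since $t>0$, there are one or two loops.

\underline{\emph{Case 1:}} There is one loop, which we place at $0$. Taking $i=0,2,3$ in (\ref{eq:Gg}) gives $g_2=g_3$ and $g_4=g_0=g_1$. Taking $i=1,4$ gives
\[
tx_0x_1g_0=P(g_0-g_2)=tx_3x_4g_0 .
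\]
Summing (\ref{eq:Eg}) over $i$ gives $(g_0-g_2)(x_1-x_3)=0$. Hence $x_1=x_3$ and $x_0=x_4$, so $A$ splits as in (\ref{eq:ST}). Since $\det T<0$, the eigenvalues of $T$ are some $\mu\in\{\lambda_2,\lambda_3\}$ and some $\nu\in\{\lambda_4,\lambda_5\}$. Now
\[
e_3=-t(2x_1+x_2)=-t\tr T^2=-t(\mu^2+\nu^2)\ge-t(\lambda_2^2+\lambda_5^2),
\]
that is, $F_1\ge0$.

\underline{\emph{Case 2:}} The diagonal is $(0,a,0,0,b)$ with $a,b>0$. Then $y_1=y_4=0$. Scale $Y$ so that $g_0=1$. Taking $i=4,1$ in (\ref{eq:Gg}), we may write $g_1=g_2=1-q$ and $g_3=g_4=1-p$, where $p,q<1$. Put $u_1:=x_1(1-q)$ and $u_3:=x_3(1-p)$. The cases $i=2,3,0$ of (\ref{eq:Gg}) are
\begin{equation}\label{eq:ab}
ax_2u_1=Pp,\qquad bx_2u_3=Pq,\qquad (a-b)x_0x_4=P(p-q).
\end{equation}
In particular, $p,q>0$. Equations (\ref{eq:Eg}) give
\[
y_2=(x_2-x_0)(1-q),\qquad y_3=(x_2-x_4)(1-p),\qquad x_4-x_0=u_1-u_3=y_2-y_3 .
\]
It follows that $q(x_2-x_0)=p(x_2-x_4)$, and both sides are nonnegative. Hence there are $\kappa\ge0$ and a real number $\eta$ such that
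\begin{equation}\label{eq:kappa}
x_0=x_2-\kappa p,\qquad x_4=x_2-\kappa q,\qquad u_1=\eta+\kappa p,\qquad u_3=\eta+\kappa q.
\end{equation}

\underline{\emph{Case 2 (a):}} $p=q$. Then $x_0=x_4$, $x_1=x_3$ and $a=b=t/2$, so $A$ splits as in (\ref{eq:ST}). Again $T$ has eigenvalues $\mu\ge\lambda_3$ and $\nu\ge\lambda_5$. Thus $0<w_2=t/2-\mu-\nu\le v$. By (\ref{eq:coeff}), $e_3-ae_2+ax_2+a^3=0$. Hence $F_2=a(v^2-x_2)\ge0$.

\underline{\emph{Case 2 (b):}} $p\ne q$. After a reflection we may assume $p>q$. Substitute the first two equations of (\ref{eq:ab}) into the third. Since $pu_3-qu_1=\eta(p-q)$, we get
\[
\eta x_0x_4=x_2u_1u_3 .
\]
So $\eta>0$. Replacing $A$ by $A/\sqrt\eta$, we may assume $\eta=1$. With $k:=\kappa$ and $\xi:=x_2>kp$, the last display is (\ref{eq:xi}). It also gives $P=x_2u_1u_3/\sqrt{(1-p)(1-q)}$. Now (\ref{eq:ab}) and (\ref{eq:kappa}) show that $A=M(p,q,k)$.
\end{proof}

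\section{Main (equivalence) result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\sigma=(\lambda_1,\ldots,\lambda_5)$, where $\lambda_1\ge\cdots\ge\lambda_5$, and let $t=\lambda_1+\cdots+\lambda_5$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\sigma$ is symmetrically realisable;
\item $\sigma\in\cP_5$;
\item $\lambda_1\ge|\lambda_5|$, $t\ge0$, and either
\begin{equation}\label{eq:H5}
\lambda_3\le t\quad\text{and}\quad\lambda_2+\lambda_5\le t,
\end{equation}
or $\lambda_3>t$ and at least one of the following holds:
\begin{enumerate}
\item[\upshape(A)] $e_3+t(\lambda_2^2+\lambda_5^2)\ge0$;
\item[\upshape(B)] $8e_3-4te_2+t(t-2\lambda_3-2\lambda_5)^2+t^3\ge0$;
\item[\upshape(C)] for some $\theta>0$, $0<q<p<1$ and $k\ge0$, the matrix $\theta M(p,q,k)$ has spectrum $(\rho,\lambda_2,\ldots,\lambda_5)$ with $\lambda_2\le\rho\le\lambda_1$.
\end{enumerate}
\end{enumerate}
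Furthermore, a list satisfying these conditions belongs to $\cH_5$ if and only if $\lambda_3\le t$.
\end{thm}

\begin{proof}
Conditions (A) and (B) say that $F_1\ge0$ and $F_2\ge0$. Part 1 treats the case $\lambda_3\le t$, which is known \cite{MN,LM}, and identifies $\cH_5$. Part 2 shows that (i) implies (ii) and (iii) when $\lambda_3>t$. Part 3 gives the converses.

\underline{\textsc{Part 1}:} Suppose that $\lambda_1\ge|\lambda_5|$, $t\ge0$ and (\ref{eq:H5}) holds. We show that $\sigma\in\cH_5$. Any list with nonnegative sum and at most one positive entry is C-realisable: start from zeros, create the negative entries by (R3), and finish with (R2). Together with (R1), this settles the cases $\lambda_2\le0$ and $\lambda_4\ge0$.

Assume $\lambda_2>0>\lambda_4$. If $\lambda_3>0$, set aside the list $(\lambda_3)$ and let $\sigma':=(\lambda_1,\lambda_4)$. Otherwise let $\sigma':=(\lambda_1,\lambda_3,\lambda_4)$. The sum $s$ of $\sigma'$ satisfies $s\ge0$ and $s\ge\epsilon:=-\lambda_2-\lambda_5$. If $\epsilon\le0$, take the union of $\sigma'$ and $(\lambda_2,\lambda_5)$. If $\epsilon>0$, lower $\lambda_1$ by $\epsilon$ in $\sigma'$ and take the union with $(-\lambda_5,\lambda_5)$. The entries $\lambda_1-\epsilon$ and $-\lambda_5$ are at most $\lambda_1$ and have sum $\lambda_1+\lambda_2$, so (R3) turns them into $\lambda_1$ and $\lambda_2$. Thus $\sigma\in\cH_5\subseteq\cP_5$. In view of Theorem \ref{thm:MN}, (i) implies (ii) and (iii) when $\lambda_3\le t$.

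Conversely, let $\sigma\in\cH_5$. The last use of (R1) in its construction yields the spectrum of a reducible nonnegative symmetric matrix. By Lemma \ref{lem:inertia}(c), that list satisfies $\lambda_3\le t$. Rules (R2) and (R3) preserve this inequality.

\underline{\textsc{Part 2}:} Let $\sigma\in\cR_5$ with $\lambda_3>t$. As $\cR_5$ is closed, there is a least $\rho\ge\lambda_2$ such that $\sigma_0:=(\rho,\lambda_2,\ldots,\lambda_5)\in\cR_5$. The list $\sigma_0$ is minimal, and its trace satisfies $0\le t_0\le t<\lambda_3$.

If $t_0=0$ and $A$ realises $\sigma_0$, then $F_1(\sigma_0)=e_3(\sigma_0)=\frac13\tr A^3\ge0$, and $\sigma_0\in\cP_5$ by Lemma \ref{lem:AB}(c). If $t_0>0$, then $\sigma_0\in\cP_5$ by Theorem \ref{thm:reduced}, and $\sigma_0$ satisfies (A), (B) or (C) by Theorem \ref{thm:three}. In both cases, (R2) gives (ii) for $\sigma$, and Lemma \ref{lem:AB}(b) gives (iii).

\underline{\textsc{Part 3}:} By Theorem \ref{thm:Guo}, (ii) implies (i). Assume (iii). If (\ref{eq:H5}) holds, then $\sigma\in\cH_5\subseteq\cR_5$. If (A) or (B) holds, Lemma \ref{lem:AB}(a) applies. If (C) holds, $\sigma$ is obtained from a symmetrically realisable list by (R2).
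\end{proof}

\begin{rem}
The equivalence of (i) and (iii) does not depend on Theorem \ref{thm:Guo}. Condition (C) is parametric. Testing it means solving four equations in $\theta,p,q,k$, which state that $\prod_{j\ge2}(z-\lambda_j)$ divides the characteristic polynomial given by (\ref{eq:coeff}). We have not eliminated these parameters.
\end{rem}

The next result compares the enlarged family with that of Theorem \ref{thm:ES} in every order. It also shows that the equivalence of (i) and (ii) does not extend to order six.

\begin{cor}
We have $\cH_n\subseteq\cP_n\subseteq\cR_n$ for all $n$. The first inclusion is strict exactly when $n\ge5$. The second is an equality for $n\le5$ and is strict for $n=6$.
\end{cor}

\begin{proof}
The inclusions follow from the definitions and Theorem \ref{thm:Guo}. If $n\le4$, a list in $\cR_n$ padded with zeros to length five has a reducible realisation. It lies in $\cH_5$ by Lemma \ref{lem:inertia}(c) and Theorem \ref{thm:main}, so $\cR_n=\cH_n$ by Theorem \ref{thm:ES}. For $n\ge5$, the list $\sigma^*$ of Example \ref{ex:run}, padded with zeros, lies in $\cP_n\setminus\cH_n$ by the same two theorems.

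For $n=6$, consider $\tau:=(\frac{10}3,\frac83,0,-2,-2,-2)$ (see \cite{LSm}). Take two triangles with edge weights $2,2/\sqrt3,2/\sqrt3$, and join the vertices opposite the edges of weight $2$ by an edge of weight $4/3$. The resulting matrix realises $\tau$.

Suppose $\tau\in\cP_6$. Then $\tau=\tau'+d$, where $\tau'$ is a union of two shorter symmetrically realisable lists, $\tau'_1$ is its largest entry, and $d_1\ge\sum_{i\ge2}|d_i|$. Since $\tau$ has trace zero, both shorter lists have trace zero, $d_i\le0$ for $i\ge2$, and $d_1=\sum_{i\ge2}|d_i|$. From $\tau_1'\ge\tau_2'$ we get $d_1\le\frac23$. So the shorter list that avoids $\tau'_1$ corresponds to a sublist of $(\frac83,0,-2,-2,-2)$ with sum in $[-\frac23,0]$. The only such sublist is $(0)$. Theorem \ref{thm:Guo} now gives $(\frac{10}3,\frac83,-2,-2,-2)\in\cR_5$, contrary to Theorem \ref{thm:MN}.
\end{proof}

For lists with two repeated entries, a single inequality suffices.

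\begin{cor}\label{cor:double}
A list $(\lambda,\mu,\mu,-\nu,-\nu)\in\Omega$ is symmetrically realisable if and only if $\lambda^2\ge4\mu\nu$.
\end{cor}

\begin{proof}
Here $v=\lambda/2$, and (\ref{eq:F2}) gives $F_2=\lambda(\lambda^2/4-\mu\nu)$. This proves sufficiency. For necessity we may assume that the list is minimal. If $t=0$, then $F_2=e_3\ge0$.

If $t>0$, Theorem \ref{thm:reduced} gives a realising pentagon $A$ with diagonal $(0,a,0,0,b)$. The matrix $N:=(A-\mu I)(A+\nu I)$ has rank one. Put $\omega=\nu-\mu>0$ and $h_i:=a_i+a_{i+1}+\omega$. Then $N_{i,i+1}=w_ih_i$ and $N_{i-1,i+1}=w_{i-1}w_i$. Since all $2\times2$ minors of $N$ vanish, $N_{ii}=h_{i-1}h_i$ and $x_i=h_{i-1}h_{i+1}$. Substituting into $N_{00}=x_0+x_4-\mu\nu$ gives
\[
\mu\nu=(\omega+a)(\omega+b)\le(\omega+t/2)^2=\lambda^2/4.\qedhere
\]
\end{proof}

\begin{ex}\label{ex:needed}
Condition (C) cannot be dropped. The list $\sigma^*$ of Example \ref{ex:run} is symmetrically realisable, with $t=7$, $\lambda_2=\lambda_3=14$ and $-32.82<\lambda_5<-32.8$. However,
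\[
F_1=7(\lambda_5^2-1080)<0,\qquad F_2=\frac72\left(|\lambda_5|-\frac{21}2\right)^2-\frac{14161}8<0 .
\]
These inequalities are strict, so they persist when the realising pentagon is perturbed to a positive matrix. Hence the lists in $\cR_5\cap\Omega$ that satisfy neither (A) nor (B) form a set with nonempty interior.
\end{ex}

\section{Comparison to the literature}\label{sec:lit}

McDonald and Neumann \cite{MN} and Loewy and McDonald \cite{LM} reduced the SNIEP in order five to the region $\Omega$. Spector \cite{Spector11} settled the case $t=0$, in which (A) and (B) both become $\sum\lambda_i^3\ge0$. Loewy and Spector \cite{LS} showed that $\cR_5\cap\Omega$ contains no list with $t\ge\lambda_1/2$. Further parts of $\Omega$ were excluded by Johnson, Mariju\'an and Pisonero \cite{JMP}, by Loewy \cite{Loewy}, and most recently by Jin, Ke and Sui \cite{JKS}, who ruled out $4\lambda_1\le9\lambda_3-t$. Theorem \ref{thm:main} covers all of $\Omega$. Corollary \ref{cor:double} completes the case of two repeated eigenvalues studied in \cite{JMP}.

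On the constructive side, Spector \cite{Spector14} gave two families of matrices with spectra in $\Omega$. The first realises the lists that satisfy (A). The second applies when a certain cubic $Q_\sigma$ has a root in $[0,t/2]$. This cubic is convex on that interval, with $Q_\sigma(0)\le F_1$ and $Q_\sigma(t/2)=F_2$. Every list he obtains therefore satisfies (A) or (B), and Example \ref{ex:needed} shows that these two families do not exhaust $\cR_5\cap\Omega$.

Our method also has precedents. Loewy and McDonald \cite{LM} used Laffey's certificates to restrict the zero patterns of extreme matrices, and this analysis was continued in \cite{LS}. Our reduction of the graph and of the diagonal in Section \ref{sec:minimal} overlaps with their work. Certificates supported on a five-cycle are central to \cite{JKS}. The steps that lead from such restrictions to a characterisation are the exclusion of the chord in Lemma \ref{lem:pentagon}, the second-order argument in Theorem \ref{thm:reduced}, and the solution of the commutation relations in Theorem \ref{thm:three}.

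\end{document}
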